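\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hmargin=3cm,vmargin=3cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\T}{\mathbf{T}}
\newcommand{\Ls}{\mathcal{L}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bJ}{\mathbf{J}}
\newcommand{\tJ}{\tilde J}
\newcommand{\be}{\bar\eta}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ball}{\mathbb{B}}
\newcommand{\Cl}{\mathcal{C}(a,\gamma)}
\newcommand{\nrm}[1]{\lVert #1\rVert}

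\title{Sharp Learning Rates for Online Recurrent\\ Optimization Algorithms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine which learning rates guarantee local convergence of real-time recurrent learning (RTRL), of its preconditioned variants, and of its unbiased approximations NoBackTrack and UORO. The setting is that of Mass\'e and Ollivier. The data are an arbitrary sequence for which sums of $T$ gradients or centered Hessians at the optimum are $O(T^a)$, and the derivatives of the loss at time $t$ are $O(t^\gamma)$.

For step sizes of order $t^{-b}$ with $b\le1$, they proved convergence of RTRL when $b>\max(a,\gamma)+2\gamma$, and of the approximations when $b>\max(a,1/2+\gamma)+2\gamma$. We show that the exact conditions are $b>a+\gamma$ and $b>\max(a,\gamma)+\gamma$. More generally, we characterize all admissible non-increasing schedules. For $b<1$ we also obtain the optimal speed of convergence.

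Sufficiency follows from a criterion that involves no exponents and extends to the whole basin of attraction of the optimum. For contracting recurrent models on i.i.d.\ data, this criterion only asks for a finite moment of order $1/b$, which is best possible.
\end{abstract}

\tableofcontents

\section{Introduction}

We study the training of a dynamical system while it is running. The basic algorithm for this task is real-time recurrent learning (RTRL) \cite{WZ}. It carries forward the derivative of the state with respect to the parameter, and takes a gradient step after each observation. NoBackTrack \cite{OTC} and UORO \cite{TO} reduce the cost by replacing this derivative with a random rank-one matrix that has the right expectation.

Mass\'e and Ollivier \cite[Theorem 2.28]{MO} proved that all these algorithms converge locally, without any probabilistic model for the data. Their hypotheses involve two exponents. Time averages of gradients and Hessians at the optimum converge at speed $T^{a-1}$, and the derivatives of the loss at time $t$ are $O(t^\gamma)$. The step sizes are equivalent to $\be\,t^{-b}$ with $b\le 1$ and $\be$ small. The table compares their conditions on $b$ with ours, under the same hypotheses on the system.

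\begin{center}
\begin{tabular}{l|c|c}
 & \cite{MO}: sufficient & Here: necessary and sufficient\\ \hline
RTRL, extended RTRL & $b>\max(a,\gamma)+2\gamma$ & $b>a+\gamma$\\
NoBackTrack, UORO, etc. & $b>\max(a,\frac12+\gamma)+2\gamma$ & $b>\max(a,\gamma)+\gamma$
\end{tabular}
\end{center}

The first range is strictly enlarged whenever $\gamma>0$. Necessity refers to a guarantee valid for all systems with exponents $(a,\gamma)$ and, in the second row, for all imperfect RTRL algorithms (Definition~\ref{def:imp}). In detail, we prove the following.
\begin{enumerate}
\item A necessary and sufficient condition on an arbitrary non-increasing schedule (Theorem~\ref{thm:main}). For RTRL it reads $\sum\eta_t=\infty$ and $t^{a+\gamma}\eta_t\to0$. For the approximations, when $\gamma<1/2$, one must add $t^{2\gamma}\eta_t\log t\to0$.
\item For $b<1$, the speed of convergence $t^{a+\gamma-b}$, with an additional term $t^{\gamma-b/2}\sqrt{\log t}$ for the approximations. Both terms are attained. The failure probability of the approximations is $O(e^{-c/\be})$. The theorem of \cite{MO} gives no speed, and a failure probability $o(1)$.
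\item A criterion without exponents (Theorem~\ref{thm:general}), and convergence from the whole basin of attraction (Theorem~\ref{thm:basin}). The latter extension was conjectured in \cite[Section 2.6]{MO}.
\item For i.i.d.\ data with moments of order $p$, the range $b\ge1/p$, for contracting recurrent models as well as for ordinary SGD (Corollary~\ref{cor:iid}). For SGD, \cite[Section 3.1.6]{MO} obtains $b>\max(1/2,2/p)+2/p$ and leaves open whether this is optimal.
\end{enumerate}

In particular, the randomness injected by NoBackTrack and UORO does not force the Robbins--Monro restriction $b>1/2$. When $\gamma\le a$, it costs nothing in the range of exponents.

\paragraph{Some related work.}
The closest work is \cite{MO}. We take from it the framework, the comparison with open-loop trajectories, and the use of a sublinear error gauge to keep the approximate Jacobian bounded. Lam, Sirignano and Spiliopoulos \cite{LSS} have since proved that, from any initialization, RTRL drives the expected gradient norm to zero. They consider a class of sigmoid networks with constrained weights, bounded data generated by a contractive Markov chain, and square-summable steps. They need no condition on the Hessian, so neither their theorem nor ours contains the other. Bounds on the staleness of the RTRL Jacobian also appear in \cite{FRDP}.

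Our convergence proof belongs to the ODE method \cite{KC,BMP,KY}. Weighted sums of errors over windows of bounded total step size go back to Kushner and Clark \cite{KC}. For additive errors they characterize convergence \cite{WCK} and its speed \cite{CWK}. Linear recursions with time-averaged coefficients are treated in \cite{Kou}. The difficulty here is that the coefficients of the recursion need not be bounded, even on average, and that the gradients are stale.

Steps that are not square-summable are known to be admissible under probabilistic hypotheses. The condition $\eta_t=o(1/\log t)$ is classical for sub-Gaussian martingale noise \cite{Ben,KY}. Lauand and Meyn \cite{LM} allow every $b\in(0,1)$ for Markovian noise with moments of all orders. Nguyen et al.\ \cite{NNNM} obtain the sharp range $b>1/p$ for non-recurrent schemes with martingale noise and $p$ conditional moments, under a global drift condition. These results do not cover arbitrary data sequences.

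One of our counterexamples uses the fact that rapidly oscillating vector fields create a drift along their Lie bracket, which is familiar from \cite{KJ} and from control theory.

\paragraph{Structure of the text.}
Section~\ref{sec:results} contains the definitions and the theorems, and Section~\ref{sec:examples} the applications. Section~\ref{sec:abstract} analyzes an abstract recursion on the parameter. Section~\ref{sec:control} shows that RTRL algorithms obey this recursion. Section~\ref{sec:conv} combines the two to prove convergence, and Section~\ref{sec:nec} constructs the counterexamples.

\section{RTRL Algorithms and Their Admissible Learning Rates}
\label{sec:results}

\subsection{Overview of Results}

We first explain informally where the threshold comes from. Since gradient sums are $O(t^a)$, the parameter oscillates around its slow motion with an amplitude $\eta_tt^a$. The gradients are $t^\gamma$-Lipschitz functions of the present and recent parameters. If their variations are in phase with the oscillation, a bias of size $\eta_tt^{a+\gamma}$ results. We prove that the bias is never larger than this, and that it can be this large.

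In \cite{MO} the parameter is frozen over intervals longer than $t^a$, and its displacement is bounded by the sum of the lengths of the steps. This ignores the cancellations and loses a factor $t^\gamma$. We keep them by a summation by parts. The only comparison we make with a frozen parameter is over the memory of the system, which decays exponentially.

\subsection{Formal Definitions}

Let $\Theta$ and $\mathcal S_t$, $t\ge0$, be finite-dimensional Euclidean spaces. Linear forms on $\Theta$ are identified with vectors. Linear maps carry the operator norm, and pairs the maximum norm.

\begin{definition}[System, exact algorithm]
A \emph{system} consists of a reference state $s_0^*\in\mathcal S_0$ and, for $t\ge1$, of a $C^2$ transition $\T_t\colon\mathcal S_{t-1}\times\Theta\to\mathcal S_t$, a $C^2$ loss $\Ls_t\colon\mathcal S_t\to\R$, a $C^1$ map $\U_t\colon\Theta\times\mathcal S_t\times\Theta\to\Theta$ and a measurable map $\Phi_t\colon\Theta\times\Theta\to\Theta$. Given $(\theta_0,s_0,\tJ_0)$ and step sizes $\eta_t$, consider
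\begin{equation}\label{eq:algo}
\left\{\begin{aligned}
s_t&=\T_t(s_{t-1},\theta_{t-1}),\\
\tJ_t&=\partial_s\T_t(s_{t-1},\theta_{t-1})\,\tJ_{t-1}+\partial_\theta\T_t(s_{t-1},\theta_{t-1})+E_t,\\
v_t&=\U_t\big(\partial\Ls_t(s_t)\tJ_t,\,s_t,\,\theta_{t-1}\big),\\
\theta_t&=\Phi_t(\theta_{t-1},\eta_tv_t).
\end{aligned}\right.
\end{equation}
The \emph{exact algorithm} is the case $E_t=0$. The updates are \emph{plain} if $\U_t(v,s,\theta)=v$ and $\Phi_t(\theta,v)=\theta-v$.
\end{definition}

The exact algorithm is the extended RTRL algorithm of \cite{MO}. With plain updates it is ordinary RTRL. The data are hidden in the time dependence of the maps. They are deterministic, and so is the initialization.

\begin{definition}[Imperfect algorithm]\label{def:imp}
The recursion \eqref{eq:algo} is an \emph{imperfect algorithm} if the following hold.
\begin{enumerate}
\item The errors $E_t$ are adapted to a filtration $(\mathcal F_t)$, and $\E[E_t\mid\mathcal F_{t-1}]=0$.
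\item $\nrm{E_t}\le\phi\big(\nrm{\tJ_{t-1}},\nrm{\partial\T_t(s_{t-1},\theta_{t-1})}\big)$, where the gauge $\phi$ is locally bounded, and $\phi(x,y)=o(x)$ as $x\to\infty$, locally uniformly in $y$.
\item $\U_t(v,s,\theta)=P_t(s,\theta)v+Q_t(s,\theta)$ is affine in $v$.
\end{enumerate}
\end{definition}

In \cite{MO} it is further assumed that $Q_t=0$.

Let $\bs_t(\theta)$ be the state reached from $s_0^*$ with the constant parameter $\theta$. The \emph{open-loop} quantities are
\begin{gather*}
\bJ_t(\theta)=\partial_\theta\bs_t(\theta),\qquad A_t(\theta)=\partial_s\T_t(\bs_{t-1}(\theta),\theta),\\
g_t(\theta)=\U_t\big(\partial\Ls_t(\bs_t(\theta))\bJ_t(\theta),\,\bs_t(\theta),\,\theta\big),\qquad H_t(\theta)=\partial_\theta g_t(\theta).
\end{gather*}
For plain updates, $g_t$ and $H_t$ are the gradient and Hessian of $\theta\mapsto\Ls_t(\bs_t(\theta))$.

We write $\eta_t=\be\rho_t$, with \emph{overall learning rate} $\be\in(0,1]$ and \emph{schedule} $\rho_t\in(0,1]$. When $\sum\rho_t=\infty$, we cut time into \emph{blocks} $I_k=(n_k,n_{k+1}]$. Here $n_0=0$, and $n_{k+1}$ is the first integer such that $\tau_k:=\sum_{t\in I_k}\rho_t\ge1$. Thus $1\le\tau_k<2$ and $n_k\ge k$. The blocks do not depend on $\be$.

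\begin{definition}[Convergence]
An algorithm \emph{converges from} $K_0\subset\Theta$ to $\theta^*$ if there are $\be_0,r_0,c,C>0$ with the following property. Whenever $\be\le\be_0$, $\theta_0\in K_0$, $\nrm{s_0-s_0^*}\le r_0$ and $\nrm{\tJ_0}\le1$, we have $\theta_t\to\theta^*$. For an imperfect algorithm, this is required with probability at least $1-Ce^{-c/\be}$, for each such initialization. The algorithm \emph{converges locally} if it converges from a neighborhood of $\theta^*$.
\end{definition}

\subsection{Assumptions for Local Convergence}

\begin{definition}[Regularity]\label{def:reg}
Let $w_t\ge1$. A system is \emph{regular on} $K\subset\Theta$ \emph{with envelope} $(w_t)$ if there are $r>0$, $M\ge1$, $q_0<1$ and an integer $h\ge1$ such that the following hold for all $\theta^\circ\in K$ and $t\ge1$. Here $\mathcal B_t$ is the closed ball of radius $r$ around $(\bs_t(\theta^\circ),\theta^\circ)$.
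\begin{enumerate}
\item[(R1)] $\nrm{A_{t+h-1}(\theta^\circ)\cdots A_t(\theta^\circ)}\le q_0$.
\item[(R2)] The first two derivatives of $\T_t$ are bounded by $M$ on $\mathcal B_{t-1}$.
\item[(R3)] On $\mathcal B_t$, the maps $\partial\Ls_t$, $\partial^2\Ls_t$ and $\U_t(0,\cdot,\cdot)$ are bounded by $Mw_t$, and for all $v$ we have $\nrm{\partial_v\U_t}\le M$ and $\nrm{\partial_{(s,\theta)}\U_t}\le M(1+\nrm v)$.
\item[(R4)] $\nrm{\Phi_t(\theta,v)-\theta+v}\le M\nrm v^2$ if $\nrm{\theta-\theta^\circ}\le r$ and $\nrm v\le r$.
\end{enumerate}
\end{definition}

A matrix is \emph{positive-stable} if its eigenvalues have positive real parts. Throughout, $\omega$ denotes a non-decreasing function with $\omega(0+)=0$.

\begin{definition}[The class $\Cl$]\label{def:class}
A system with a marked parameter $\theta^*$ belongs to $\Cl$ if it is regular on $\{\theta^*\}$ with envelope $t^\gamma$, if
\begin{equation}\label{eq:ergodic}
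\sum_{t\le T}g_t(\theta^*)=O(T^a),\qquad\sum_{t\le T}\big(H_t(\theta^*)-\Lambda\big)=O(T^a)
\end{equation}
for some positive-stable $\Lambda$, and if $\nrm{H_t(\theta)-H_t(\theta^*)}\le\omega(\nrm{\theta-\theta^*})$ for all $t$ and all $\theta$ in a fixed neighborhood of $\theta^*$.
\end{definition}

Every system satisfying the hypotheses of \cite[Theorem 2.28]{MO} belongs to $\Cl$. Some bounds in (R2) and (R3) are stated there only at the center of the ball, and they extend to the ball by the mean value inequality. Conversely, our counterexamples satisfy all the hypotheses made on the system in \cite{MO}.

\subsection{A Sharp Convergence Theorem}

\begin{theorem}[Admissible schedules and speed of convergence]\label{thm:main}
Let $0<a<1$ and $0\le\gamma<1$, and let $(\rho_t)$ be a non-increasing schedule.
\begin{enumerate}
\item The exact algorithm converges locally for every system in $\Cl$ if and only if
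\begin{equation}\tag{A}\label{eq:A}
\sum_t\rho_t=\infty\qquad\text{and}\qquad t^{a+\gamma}\rho_t\to0 .
\end{equation}
\item All imperfect algorithms on systems in $\Cl$ converge locally if and only if \eqref{eq:A} holds and
\begin{equation}\tag{B}\label{eq:B}
\sum_k\exp\Big(-\eps\Big/\sum_{t\in I_k}\rho_t^2\,t^{2\gamma}\Big)<\infty\qquad\text{for every }\eps>0 .
\end{equation}
For $\gamma<1/2$, condition \eqref{eq:B} is equivalent to $t^{2\gamma}\rho_t\log t\to0$.
\item Let $\rho_t\asymp t^{-b}$. Then the condition in 1 is $a+\gamma<b\le1$, and the condition in 2 is $\max(a,\gamma)+\gamma<b\le1$. If moreover $b<1$, the convergence above takes place at speed
\[
\nrm{\theta_t-\theta^*}=\begin{cases}O\big(t^{a+\gamma-b}\big)&\text{for the exact algorithm,}\\[2pt]
O\big(t^{a+\gamma-b}+t^{\gamma-b/2}\sqrt{\log t}\big)&\text{for imperfect algorithms,}\end{cases}
\]
with constants depending on $\be$ and on the run. In neither line can $O$ be replaced with $o$.
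\end{enumerate}
\end{theorem}

\begin{remark}
The counterexamples have a scalar parameter, linear dynamics in dimension two, quadratic losses and plain updates. When $\sum\rho_t=\infty$, they fail to converge for every initialization and every $\be\le1/2$. The one for \eqref{eq:B} uses NoBackTrack or UORO, and fails with probability one. The proofs of sufficiency and of the upper bounds are also valid for $a=0$.
\end{remark}

\subsection{A Criterion Without Exponents, and the Basin of Attraction}

Call a positive non-increasing sequence $(\delta_t)$ \emph{slow} if $\delta_{t+1}/\delta_t\to1$. Every positive sequence $\beta_t\to0$ has a slow majorant tending to $0$, namely $\frac1t\sum_{j\le t}\sup_{i\ge j}\beta_i$.

In the next assumption, $\delta_t$ measures the oscillations caused by the data. The main requirement is (G3): oscillation times size of the derivatives must vanish on average.

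\begin{assumption}[Small oscillations]\label{hyp:G}
We have $\sum\rho_t=\infty$, the system is regular on $\{\theta^*\}$ with envelope $(w_t)$, and $\sup_t\rho_tw_t<\infty$. There are a positive-stable $\Lambda$, numbers $\kappa_t\ge1$ and a slow sequence $(\delta_t)$ such that:
\begin{enumerate}
\item[(G1)] $\nrm{H_t(\theta)-H_t(\theta^*)}\le\kappa_t\,\omega(\nrm{\theta-\theta^*})$ in a fixed neighborhood of $\theta^*$, with $\bar\kappa:=\sup_k\sum_{t\in I_k}\rho_t\kappa_t<\infty$ and $\rho_t\kappa_t=O(\delta_t)$.
\item[(G2)] For $l\le m$ in the same block,
\[
\Big\lVert\sum_{t=l}^m\rho_tg_t(\theta^*)\Big\rVert+\Big\lVert\sum_{t=l}^m\rho_t\big(H_t(\theta^*)-\Lambda\big)\Big\rVert=O(\delta_l).
\]
\item[(G3)] $D_k:=\delta_{n_k+1}+\sum_{t\in I_k}\rho_tw_t\delta_t$ tends to $0$.
\end{enumerate}
For an imperfect algorithm we also require:
\begin{enumerate}
\item[(G4)] $\rho_tw_t=O(\delta_t)$, and $V_k:=\sum_{t\in I_k}\rho_t^2w_t^2$ satisfies $\sum_ke^{-\eps/V_k}<\infty$ for every $\eps>0$.
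\end{enumerate}
\end{assumption}

\begin{theorem}[General criterion]\label{thm:general}
Under Assumption~\ref{hyp:G}, the algorithm converges locally.
\end{theorem}

\begin{theorem}[Convergence from the basin of attraction]\label{thm:basin}
Let Assumption~\ref{hyp:G} hold. Let $\mathcal O\ni\theta^*$ be open and let $\bar g\colon\mathcal O\to\Theta$ be $C^1$. Suppose that on each compact $K\subset\mathcal O$ the system is regular with envelope $(w_t)$, and that
\begin{equation}\label{eq:unif}
\Big\lVert\sum_{t=l}^m\rho_t(g_t-\bar g)(\theta)\Big\rVert+\Big\lVert\sum_{t=l}^m\rho_t(H_t-\partial\bar g)(\theta)\Big\rVert=O(\delta_l)
\end{equation}
uniformly over $\theta\in K$ and $l\le m$ in the same block. Then the algorithm converges from every compact subset of the basin of attraction of $\theta^*$ for the equation $\dot\theta=-\bar g(\theta)$ in $\mathcal O$.

In particular, consider a system in $\Cl$ which, on each compact subset of $\mathcal O$, is regular with envelope $t^\gamma$ and has $\sum_{t\le T}(g_t-\bar g)$ and $\sum_{t\le T}(H_t-\partial\bar g)$ uniformly $O(T^a)$. Then this conclusion holds for all the schedules admitted by Theorem~\ref{thm:main}.
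\end{theorem}

\subsection{Discussion: What Is Not Covered?}

We keep the uniform stability (R1) and the non-degeneracy of $\Lambda$. Models with unbounded memory and non-isolated optima therefore remain out of reach. We give no speed for $b=1$, where it may depend on $\be$, and we do not discuss truncated backpropagation. Finally, Theorem~\ref{thm:main} is a worst-case statement. A particular system can tolerate larger steps, as Corollary~\ref{cor:iid} illustrates.

\section{Examples and Applications}
\label{sec:examples}

Momentum and adaptive preconditioning are put in the form \eqref{eq:algo} in \cite[Section 3.1]{MO}, and so inherit the results above. We describe three other applications.

\subsection{NoBackTrack and UORO}
\label{sec:uoro}

Set $x\odot y=\big(\sqrt{\nrm y/\nrm x}\,x,\ \sqrt{\nrm x/\nrm y}\,y\big)$, or $(0,0)$ if $x$ or $y$ vanishes. Let $(e_i)$ be an orthonormal basis of $\mathcal S_t$, let $b_i$ be the corresponding rows of $\partial_\theta\T_t$, and let $\epsilon_i$ be fresh independent uniform signs. If $\tJ_{t-1}=x\otimes y$, both algorithms set $\tJ_t=(x_1+x_2)\otimes(y_1+y_2)$, where $(x_1,y_1)=(\partial_s\T_t\,x)\odot y$ and
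\[
(x_2,y_2)=\begin{cases}\sum_i\epsilon_i\,(e_i\odot b_i)&\text{(NoBackTrack),}\\[2pt]
\big(\sum_i\epsilon_ie_i\big)\odot\big(\sum_i\epsilon_ib_i\big)&\text{(UORO).}\end{cases}
\]
When $\dim\mathcal S_t$ is bounded, the errors satisfy Definition~\ref{def:imp} \cite[Section 3.3]{MO}. Indeed,
\[
E_t=x_1\otimes y_2+x_2\otimes y_1+(x_2\otimes y_2-\partial_\theta\T_t).
\]
The pair $(x_2,y_2)$ is odd in the signs and $x_2\otimes y_2$ has mean $\partial_\theta\T_t$, so $E_t$ is centered. Moreover, $E_t=O(1+\nrm{\tJ_{t-1}}^{1/2})$ as long as $\partial\T_t$ is bounded.

For instance, suppose $\gamma=0$ and the sums \eqref{eq:ergodic} are bounded, as when cycling through a finite dataset. Then both algorithms converge locally for every non-increasing schedule with $\sum\rho_t=\infty$ and $\rho_t\log t\to0$.

\subsection{Time Averages With No Rate}

Call a sequence $(Y_t)$ \emph{negligible} if $\max_{l,m\in I_k}\nrm{\sum_{t=l}^m\rho_tY_t}\to0$ as $k\to\infty$.

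\begin{lemma}[Envelopes with a mean]\label{lem:mean}
Let $\sum\rho_t=\infty$ and $\rho_t\to0$. Let the system be regular on $\{\theta^*\}$ with envelope $(w_t)$, and let $\nrm{H_t(\theta)-H_t(\theta^*)}\le w_t\,\omega(\nrm{\theta-\theta^*})$ near $\theta^*$. Suppose $g_t(\theta^*)$, $H_t(\theta^*)-\Lambda$ and $w_t-\bar w$ are negligible, for a positive-stable $\Lambda$ and a constant $\bar w$. Then Assumption~\ref{hyp:G} holds, except possibly for the condition on $V_k$.
\end{lemma}

\begin{proof}
The sums $\sum_{I_k}\rho_tw_t$ are bounded, and $\rho_tw_t\to0$. Take $\kappa_t=w_t$. Take a slow $\delta_l\to0$ which dominates both $\rho_lw_l$ and the left-hand side of (G2). Then $D_k=O(\delta_{n_k+1})$.
\end{proof}

\begin{corollary}[Ergodic data]
Keep the regularity and continuity hypotheses of Lemma~\ref{lem:mean}. Suppose that the Ces\`aro means of $g_t(\theta^*)$, $H_t(\theta^*)$ and $w_t$ converge to $0$, to a positive-stable matrix, and to a finite limit, respectively. Then the exact algorithm converges locally for $\rho_t=1/t$.
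\end{corollary}

\begin{proof}
If $S_t=\sum_{j\le t}Y_j=o(t)$, then
\[
\sum_{t=l}^m\frac{Y_t}t=\frac{S_m}m-\frac{S_{l-1}}l+\sum_{t=l}^{m-1}\frac1t\,\frac{S_t}{t+1}
\]
shows that $(Y_t)$ is negligible. Apply Lemma~\ref{lem:mean} and Theorem~\ref{thm:general}.
\end{proof}

\subsection{Independent Data With Few Moments}

Let $(z_t)$ be i.i.d. Take $\T_t(s,\theta)=F(s,\theta,z_t)$ and $\Ls_t(s)=\ell(s,z_t)$ on a fixed state space, with plain updates. Let $\mathcal N$ be a ball around $\theta^*$, and let $\mathcal D\ni s_0^*$ be a bounded convex set. Assume that for all $z$:
\begin{itemize}
\item $F(\mathcal D,\mathcal N,z)\subset\mathcal D$, and $\nrm{\partial_sF}\le q_0$ on $\mathcal D\times\mathcal N$, where $0<q_0<1$;
\item for $\theta\in\mathcal N$ and $s$ within a fixed positive distance of $\mathcal D$, the derivatives of orders one to three of $F(\cdot,\cdot,z)$ are bounded by a constant, and those of $\ell(\cdot,z)$ by $w(z)\ge1$.
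\end{itemize}

\begin{corollary}[One moment of order $1/b$ suffices]\label{cor:iid}
Let $0<b\le1$ and $\E\,w(z_1)^{1/b}<\infty$. Suppose $\E g_t(\theta^*)\to0$ and $\E H_t(\theta^*)\to\Lambda$, with $\Lambda$ positive definite. Then for almost every data sequence, RTRL, NoBackTrack and UORO converge locally with $\rho_t=t^{-b}$.
\end{corollary}

As in \cite{MO}, the neighborhood and the maximal overall learning rate depend on the data. Ordinary SGD is the case $F(s,\theta,z)=\theta$.

The order of the moment cannot be lowered. For SGD with $\ell(s,z)=(s-z)^2/2$, convergence forces $t^{-b}z_t\to0$. This has probability zero unless $\E|z_1|^{1/b}<\infty$.

\begin{proof}
The system is regular on $\{\theta^*\}$ with $h=1$ and $w_t=w(z_t)$. For $i=1,2,3$, the derivative $\partial_\theta^i\bs_t$ solves a linear recursion with matrix $A_t$. The forcing term is a polynomial, with bounded coefficients, in the derivatives of lower order. Hence these derivatives are bounded on $\mathcal N$, and $H_t$ is $O(w_t)$-Lipschitz.

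Set $Y_t=(g_t(\theta^*),H_t(\theta^*)-\Lambda)$. For $t\ge m$, let $Y_t^{(m)}$ be the same quantity for the system restarted from $s_0^*$ at time $t-m$. After $j$ steps, the original and restarted states differ by $O(q_0^j)$. By the same recursions, their first derivatives differ by $O((1+j)q_0^j)$ and their second derivatives by $O((1+j)^2q_0^j)$. Therefore
\[
\nrm{Y_t-Y_t^{(m)}}\le Cm^2q_0^m\,w_t .
\]
The mean of $Y^{(m)}_t$ does not depend on $t$. It is $O(m^2q_0^m)$, because $\E Y_t\to0$.

Along each residue class of $t$ modulo $m$, the variables $Y_t^{(m)}$ are independent and $O(w_t)$. By Lemma~\ref{lem:delayed}, applied to each class, $Y_t^{(m)}-\E Y_t^{(m)}$ is almost surely negligible. So is $w_t-\E w_1$. Letting $m\to\infty$ shows that $(Y_t)$ is almost surely negligible, so Lemma~\ref{lem:mean} applies.

It remains to check the condition on $V_k$. For $p>1/b$ and $x\ge1$ we have $\sum_t\min(1,xt^{-b})^p\le Cx^{1/b}$. Hence $\sum_t(\rho_tw_t)^p<\infty$ almost surely. Since $V_k\le\max_{I_k}(\rho_tw_t)\sum_{I_k}\rho_tw_t$, we get $\sum V_k^p<\infty$, which implies (G4). Theorem~\ref{thm:general} concludes.
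\end{proof}

\section{An Abstract Averaging Scheme}
\label{sec:abstract}

In Sections~\ref{sec:abstract}--\ref{sec:conv}, constants $C,c$ and those implied by $O(\cdot)$ may depend on the system, the schedule, the gauge and the compact set considered. They do not depend on time, on $\be$, on the initialization or on the randomness. The only exceptions are the almost sure bound in Lemma~\ref{lem:noise} and the speeds of convergence.

\subsection{Model}

Let Assumption~\ref{hyp:G} hold. Let $K\subset\Theta$ be compact, let $(\theta_t)$ be a sequence with $\theta_0\in K$, and let $\sigma\le\infty$ be the first time at which $\theta_t\notin K$. In this section we suppose that, for some vectors $\xi_t$ and all integers $1\le t\le\sigma$,
\begin{equation}\label{eq:model}
\theta_t-\theta_{t-1}=-\eta_t\big(g_t(\theta_{t-1})+\xi_t+O(w_t\delta_t)\big),\qquad\theta_t-\theta_{t-1}=O(\eta_tw_t).
\end{equation}
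The errors are measured by
\[
N_k=\max_{m\in I_k}\Big\lVert\sum_{t=n_k+1}^m\rho_t\xi_t\Big\rVert,\qquad f_k=D_k+N_k,\qquad Z_\eps=\sum_k(f_k-\eps)_+ .
\]

\begin{lemma}[Summation by parts along the trajectory]\label{lem:abel}
Let $u_t\colon K\to\Theta$. Suppose that for $l\le m$ in the same block, $G_{l,m}=\sum_{t=l}^m\rho_tu_t$ is bounded by $O(\delta_l)$ and is $O(\delta_l)$-Lipschitz. Then for $m\in I_k$ with $m\le\sigma$,
\[
\theta_m=\theta_{n_k}-\sum_{t=n_k+1}^m\eta_t\,(g_t-u_t)(\theta_{t-1})+O(\be f_k).
\]
\end{lemma}

\begin{proof}
Let $n=n_k$. Since $\rho_tu_t=G_{t,m}-G_{t+1,m}$, with $G_{m+1,m}=0$, we have
\[
\sum_{t=n+1}^m\rho_tu_t(\theta_{t-1})=G_{n+1,m}(\theta_n)+\sum_{t=n+1}^{m-1}\big(G_{t+1,m}(\theta_t)-G_{t+1,m}(\theta_{t-1})\big).
\]
By the second part of \eqref{eq:model}, this is $O\big(\delta_{n+1}+\sum_{I_k}\delta_t\rho_tw_t\big)=O(D_k)$. Now sum the first part of \eqref{eq:model}.
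\end{proof}

\subsection{Contraction From One Block to the Next}

Since $\Lambda$ is positive-stable, there is a positive definite $W$ with $W\Lambda+\Lambda^\top W=\mathrm{Id}$. Set $|x|^2=x^\top Wx$. Then $|x-y\Lambda x|^2=|x|^2-y\nrm x^2+y^2|\Lambda x|^2$ for real $y$. So there is $\lambda>0$ such that
\begin{equation}\label{eq:lyap}
|x-y\Lambda x|\le(1-3\lambda y)|x|\qquad\text{for all $x$ and all small }y\ge0.
\end{equation}
By (G1), for every small enough $R$, we have on the ball $\Ball=\{|\theta-\theta^*|\le R\}$
\begin{equation}\label{eq:taylor}
\big|g_t(\theta)-g_t(\theta^*)-H_t(\theta^*)(\theta-\theta^*)\big|\le\frac{\lambda\kappa_t}{2\bar\kappa}\,|\theta-\theta^*|.
\end{equation}
Fix such an $R$, and put $X_k=|\theta_{n_k}-\theta^*|$.

\begin{lemma}[Contraction]\label{lem:contract}
Assume $\Ball\subset K$. There are $\eps,\be_0>0$ such that the following holds when $\be\le\be_0$ and $\be Z_\eps\le\eps$. If $n_{k_0}<\sigma$ and $X_{k_0}\le R/4$ for some $k_0$, then $\sigma=\infty$, and for all $k\ge k_0$,
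\begin{equation}\label{eq:rec}
X_{k+1}\le(1-\lambda\be)X_k+C\be f_k,\qquad\max_{t\in I_k}|\theta_t-\theta^*|\le2X_k+C\be f_k .
\end{equation}
In particular, $\theta_t\to\theta^*$ if $f_k\to0$.
\end{lemma}

\begin{proof}
Take $\theta^*=0$. Let $\sigma'\le\sigma$ be the first time after $n_{k_0}$ at which $\theta_t\notin\Ball$. Let $k\ge k_0$ with $n=n_k<\sigma'$, and let $Y$ be the maximum of $|\theta_t|$ over $n\le t\le\min(n_{k+1},\sigma')$.

By (G2), Lemma~\ref{lem:abel} applies to $u_t(\theta)=g_t(0)+(H_t(0)-\Lambda)\theta$. Together with \eqref{eq:taylor} it gives, for $m\in I_k$ with $m\le\sigma'$,
\begin{equation}\label{eq:block}
\Big|\theta_m-\theta_n+\Lambda\sum_{t=n+1}^m\eta_t\theta_{t-1}\Big|\le\frac\lambda2\,\be Y+C\be f_k .
\end{equation}
Hence $|\theta_m-\theta_n|\le C\be(Y+f_k)$. For small $\be$ this yields $Y\le2X_k+C\be f_k$.

If $n_{k+1}\le\sigma'$, take $m=n_{k+1}$ in \eqref{eq:block}. Replacing each $\theta_{t-1}$ with $\theta_n$ costs $C\be^2(Y+f_k)$. By \eqref{eq:lyap} with $y=\be\tau_k$,
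\[
X_{k+1}\le(1-3\lambda\be+\lambda\be+C\be^2)X_k+C\be f_k\le(1-\lambda\be)X_k+C\be f_k
\]
for small $\be$.

Suppose $\sigma'$ is finite, and lies in $I_k$. We iterate the last inequality over the earlier blocks, using $f_j\le\eps+(f_j-\eps)_+$. This gives $X_k\le R/4+C(\eps/\lambda+\be Z_\eps)$. Therefore
\[
|\theta_{\sigma'}|\le2X_k+C\be(\eps+Z_\eps)\le R/2+C'\eps,
\]
where $C'$ does not depend on $\eps$. For $\eps=R/(2C')$ this contradicts the definition of $\sigma'$. So $\sigma'=\infty$.
\end{proof}

\subsection{Reaching the Neighborhood of $\theta^*$}

Assume the hypotheses of Theorem~\ref{thm:basin}, and take $R$ so small that $\Ball\subset\mathcal O$. Comparing \eqref{eq:unif} with (G2) on whole blocks gives $\bar g(\theta^*)=0$ and $\partial\bar g(\theta^*)=\Lambda$. Thus $\theta^*$ is asymptotically stable for the flow $\varphi$ of $-\bar g$, and attracts compact subsets of its basin uniformly.

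Given such a subset $K_0$, choose $S>0$ such that $|\varphi_y(\theta)-\theta^*|\le R/8$ for $y\ge S$ and $\theta\in K_0$. Let $K\subset\mathcal O$ be a compact neighborhood of $\Ball\cup\varphi_{[0,S+2]}(K_0)$.

\begin{lemma}[Following the flow]\label{lem:flow}
For this $K$, there are $\eps',\be_0>0$ such that if $\be\le\be_0$, $\be Z_{\eps'}\le\eps'$ and $\theta_0\in K_0$, then $n_{k_0}<\sigma$ and $X_{k_0}\le R/4$ for some $k_0$.
\end{lemma}

\begin{proof}
Lemma~\ref{lem:abel} applies to $u_t=g_t-\bar g$. Indeed, for nearby points the Lipschitz bound follows from \eqref{eq:unif} on a compact neighborhood of $K$. For distant points it follows from the bound on $G_{l,m}$ itself.

Let $y_m=\sum_{t\le m}\eta_t$, and let $k_0$ be the first index with $y_{n_{k_0}}\ge S$. Then $\be k_0\le y_{n_{k_0}}\le S+2$, so $\be\sum_{k<k_0}f_k\le(S+3)\eps'$. For $m\le\min(\sigma,n_{k_0})$ we obtain
\[
\theta_m=\theta_0-\sum_{t\le m}\eta_t\,\bar g(\theta_{t-1})+O(\eps').
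\]
The points $\varphi_{y_m}(\theta_0)$ satisfy the same relation with an error $O(\be)$. Since $\bar g$ is Lipschitz on $K$, the discrete Gronwall inequality gives $|\theta_m-\varphi_{y_m}(\theta_0)|\le C(\eps'+\be)$. For small $\eps'$ and $\be$, this excludes $\sigma\le n_{k_0}$ and gives $X_{k_0}\le R/4$.
\end{proof}

\section{Controlling RTRL Algorithms Around the Open-Loop Trajectories}
\label{sec:control}

We now establish \eqref{eq:model} for the algorithms \eqref{eq:algo}. In this section the system is regular on a compact set $K$, with envelope $(w_t)$.

If $(\delta_t)$ is slow and $0<q<1$, then $\delta_j\le Cq^{-(t-j)/2}\delta_t$ for $j\le t$. Consequently,
\begin{equation}\label{eq:slow}
q^t+\sum_{j=1}^t(1+t-j)^2q^{t-j}\delta_j=O(\delta_t).
\end{equation}

\subsection{Stability of the Open-Loop System}

The next two lemmas are versions, uniform over $K$, of estimates in \cite[Section 6]{MO}.

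\begin{lemma}[Perturbed products]\label{lem:prod}
There are $\eps_1>0$ and $0<q<1$ with the following property. Let $B_t\colon\mathcal S_{t-1}\to\mathcal S_t$, $1\le t\le n$, be linear maps of norm at most $M$. Suppose that for any $h$ consecutive indices there is a $\theta\in K$ such that $\nrm{B_t-A_t(\theta)}\le\eps_1$ for these indices. Then $\nrm{B_t\cdots B_{j+1}}\le Cq^{t-j}$ for $0\le j\le t\le n$.
\end{lemma}

\begin{proof}
A product of $h$ consecutive factors has norm at most $q_0+hM^{h-1}\eps_1$. This is less than $1$ for small $\eps_1$. Group the factors in strings of length $h$, with fewer than $h$ left over.
\end{proof}

\begin{lemma}[Dependence on the parameter]\label{lem:open}
There is $r_1>0$ such that the system is regular, with the same envelope, on the $r_1$-neighborhood of $K$. There, $\bJ_t$ is bounded uniformly in $t$. If $\theta^\circ\in K$ and $\nrm{\theta-\theta^\circ}\le r_1$, the values of $\bs_t$, $A_t$ and $\bJ_t$ at $\theta$ and at $\theta^\circ$ differ by $O(\nrm{\theta-\theta^\circ})$.
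\end{lemma}

\begin{proof}
Let $r'=\min(r/2,\eps_1/(2M))$ and $r_1\le r'$. Put $d_t=\bs_t(\theta)-\bs_t(\theta^\circ)$, so that $d_0=0$. If $\nrm{d_j}\le r'$ for $j<t$, then for $j\le t$,
\[
d_j=B_jd_{j-1}+O(\nrm{\theta-\theta^\circ}),\qquad B_j=\int_0^1\partial_s\T_j\big(\bs_{j-1}(\theta^\circ)+yd_{j-1},\theta^\circ\big)\,dy .
\]
Lemma~\ref{lem:prod} gives $\nrm{d_t}\le C\nrm{\theta-\theta^\circ}$, which is at most $r'$ for small $r_1$. By induction this bound holds for all $t$.

By (R2), the first derivatives of $\T_t$ along the two trajectories differ by $O(\nrm{\theta-\theta^\circ})$. For small $r_1$, regularity at $\theta$ follows, with $r/2$ and $(1+q_0)/2$ in place of $r$ and $q_0$. The recursion $\bJ_t=A_t\bJ_{t-1}+\partial_\theta\T_t$, with $\bJ_0=0$, then shows that $\bJ_t$ is bounded. Finally, $\bJ_t(\theta)-\bJ_t(\theta^\circ)$ solves a linear recursion with matrices $A_t(\theta^\circ)$ and forcing $O(\nrm{\theta-\theta^\circ})$.
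\end{proof}

\subsection{Reduction to the Abstract Model}

\begin{proposition}[RTRL follows the open-loop updates]\label{prop:reduce}
Let $(\delta_t)$ be slow, $\sup\rho_tw_t<\infty$, and $\rho_t\sup_K\nrm{g_t}=O(\delta_t)$. In the imperfect case, assume also $\rho_tw_t=O(\delta_t)$. If $\theta_0\in K$, $\nrm{\tJ_0}\le1$, and $\be$ and $\nrm{s_0-s_0^*}$ are small enough, then \eqref{eq:model} holds.

For the exact algorithm, $\xi_t=0$. For an imperfect algorithm, for all $t\ge1$,
\begin{equation}\label{eq:xi}
\xi_t=\sum_{j=1}^t\Pi_{t,j}E_j,\qquad\nrm{\Pi_{t,j}E_j}\le Cw_tq^{t-j},
\end{equation}
where the linear map $\Pi_{t,j}$ is $\mathcal F_{j-1}$-measurable.
\end{proposition}

\begin{proof}
Let $\eps_2\le1$ be a small constant, and assume $\nrm{s_0-s_0^*}\le\eps_2$. We argue by induction on $n\le\sigma$. Assuming
\begin{equation}\label{eq:ind}
\nrm{\theta_j-\theta_{j-1}}\le\eps_2\delta_j\qquad(1\le j<n),
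\end{equation}
we prove \eqref{eq:model} for $t=n$, and \eqref{eq:ind} for $j=n$.

\emph{States.} Put $d_t=s_t-\bs_t(\theta_t)$, and let $r'$ be as in the previous proof. For $j\le n$,
\[
s_j-\bs_j(\theta_{j-1})=B_jd_{j-1},\qquad B_j=\int_0^1\partial_s\T_j\big(\bs_{j-1}(\theta_{j-1})+yd_{j-1},\theta_{j-1}\big)\,dy .
\]
As long as $\nrm{d_{j-1}}\le r'$, we have $\nrm{B_j-A_j(\theta_{j-1})}\le\eps_1/2$. In $h$ steps the parameter moves by at most $h\eps_2\delta_1$. So, by Lemma~\ref{lem:open}, Lemma~\ref{lem:prod} applies to these $B_j$ if $\eps_2$ is small.

For $j<n$, Lemma~\ref{lem:open} also gives $d_j=B_jd_{j-1}+O(\eps_2\delta_j)$. By \eqref{eq:slow}, $\nrm{d_t}\le C\eps_2\delta_t$. For small $\eps_2$ this stays below $r'$, so the bound propagates to all $t<n$. We can thus fix $\eps_2$, independently of $n$ and $\be$, so that
\begin{equation}\label{eq:states}
\nrm{s_{t-1}-\bs_{t-1}(\theta_{t-1})}+\nrm{s_t-\bs_t(\theta_{t-1})}\le\min(r',C\delta_t)\qquad(1\le t\le n).
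\end{equation}
In the same way, Lemma~\ref{lem:prod} applies to $\hat A_t=\partial_s\T_t(s_{t-1},\theta_{t-1})$, $t\le n$.

\emph{Jacobians.} Unrolling \eqref{eq:algo} gives $\max_{t\le n}\nrm{\tJ_t}\le C_1(1+\max_{t\le n}\nrm{E_t})$. The gauge gives $\nrm{E_t}\le C+\nrm{\tJ_{t-1}}/(2C_1)$. Hence $\tJ_t$ and $E_t$ are $O(1)$ for $t\le n$.

Define $J_t=\tJ_t-\sum_{j\le t}\hat A_t\cdots\hat A_{j+1}E_j$, which follows the recursion for $\tJ_t$ without the errors. Set $\theta_{-1}=\theta_0$. By \eqref{eq:states}, \eqref{eq:ind} and Lemma~\ref{lem:open},
\[
J_t-\bJ_t(\theta_{t-1})=\hat A_t\big(J_{t-1}-\bJ_{t-1}(\theta_{t-2})\big)+O(\delta_t).
\]
By \eqref{eq:slow}, $J_t-\bJ_t(\theta_{t-1})=O(\delta_t)$.

\emph{Directions.} It follows that $\partial\Ls_t(s_t)J_t$ is $O(w_t)$, and differs by $O(w_t\delta_t)$ from its open-loop value at $\theta_{t-1}$. By (R3) and \eqref{eq:states}, $v_t=O(w_t)$ and
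\[
v_t':=\U_t\big(\partial\Ls_t(s_t)J_t,s_t,\theta_{t-1}\big)=g_t(\theta_{t-1})+O(w_t\delta_t).
\]
For the exact algorithm, $v_t=v_t'$.

\emph{Noise.} For an imperfect algorithm, let $\Gamma_t(s,\theta)$ be the linear map $E\mapsto P_t(s,\theta)(\partial\Ls_t(s)E)$. Then
\[
v_t-v_t'=\sum_{j\le t}\Gamma_t(s_t,\theta_{t-1})\hat A_t\cdots\hat A_{j+1}E_j .
\]
The coefficient of $E_j$ depends on $E_j$ itself. To remove this dependence, we freeze the parameter at time $j-1$. Write $\bar\Gamma_t(\theta)=\Gamma_t(\bs_t(\theta),\theta)$, and set for all $1\le j\le t$
\[
\Pi_{t,j}=\mathbf 1_{j\le\sigma}\,\bar\Gamma_t(\theta_{j-1})A_t(\theta_{j-1})\cdots A_{j+1}(\theta_{j-1}).
\]
This map is $\mathcal F_{j-1}$-measurable. By (R3), $P_t$ and its derivative are bounded on the balls $\mathcal B_t$, so $\Gamma_t/w_t$ is bounded and Lipschitz there. This gives the bound in \eqref{eq:xi} for $j\le n$, and hence for all $j$ once the induction is complete.

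The maps $A_t$ and $\bar\Gamma_t/w_t$ are bounded on $K$, and Lipschitz at distances below $r_1$. So they are uniformly Lipschitz on $K$. By \eqref{eq:ind} and \eqref{eq:states}, for $j\le i\le t\le n$,
\[
\nrm{\hat A_i-A_i(\theta_{j-1})}+w_t^{-1}\nrm{\Gamma_t(s_t,\theta_{t-1})-\bar\Gamma_t(\theta_{j-1})}\le C(1+t-j)\delta_j .
\]
We replace the factors in the coefficient of $E_j$ one at a time, and bound the products on either side by Lemma~\ref{lem:prod}. The total change is $O(w_t(1+t-j)^2q^{t-j}\delta_j)$. By \eqref{eq:slow}, $v_t-v_t'=\xi_t+O(w_t\delta_t)$.

\emph{End of the induction.} We have $\nrm{\eta_nv_n}\le C\be\delta_n$. In the exact case this follows from the bounds on $\rho_ng_n$ and $\rho_nw_n$. In the imperfect case it follows from $\rho_nw_n=O(\delta_n)$. For small $\be$, (R4) applies and gives
\[
\theta_n-\theta_{n-1}=-\eta_nv_n+O(\nrm{\eta_nv_n}^2)=-\eta_n\big(v_n+O(w_n\delta_n)\big).
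\]
It also gives $\nrm{\theta_n-\theta_{n-1}}\le C\nrm{\eta_nv_n}$. This proves \eqref{eq:model} at time $n$. It proves \eqref{eq:ind} for $j=n$ as soon as $C\be\le\eps_2$.
\end{proof}

\subsection{Noise Control}

\begin{lemma}[Exponential moments of the noise]\label{lem:noise}
Under (G4), the noise \eqref{eq:xi} satisfies
\[
\E\exp\sum_k(N_k-\eps)_+\le C_\eps\qquad\text{for every }\eps>0 .
\]
Almost surely, $N_k\to0$ and $N_k=O(\sqrt{V_k\log k})$.
\end{lemma}

\begin{proof}
We split $\xi_t$ according to the lag. Write $\xi_t=\sum_{i\ge0}(1-q)q^i\xi_t^{(i)}$, where $\xi_t^{(i)}=(1-q)^{-1}q^{-i}\Pi_{t,t-i}E_{t-i}$ for $t>i$, and $\xi^{(i)}_t=0$ otherwise. For fixed $i$, these are martingale differences for $\mathcal G_t=\mathcal F_{(t-i)_+}$. They are bounded by $Cw_t$, uniformly in $i$.

Define $N_k^{(i)}$ from $\xi^{(i)}$ as $N_k$ is defined from $\xi$. The maximal Azuma--Hoeffding inequality, applied to each coordinate, gives
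\[
\Pb\big(N_k^{(i)}\ge x\mid\mathcal G_{n_k}\big)\le Ce^{-cx^2/V_k}.
\]
By (G4), $V_k$ is bounded. Integrating the tail, we get
\[
\E\big[e^{(N_k^{(i)}-\eps)_+}\mid\mathcal G_{n_k}\big]\le1+Ce^{-c\eps^2/V_k},\qquad\E\,e^{c(N_k^{(i)})^2/(2V_k)}\le C.
\]
Successive conditioning and (G4) give $\E\exp\sum_k(N_k^{(i)}-\eps)_+\le C_\eps$.

Now $N_k\le\sum_i(1-q)q^iN_k^{(i)}$, and the weights sum to one. By Jensen's inequality, both moment bounds pass to $N_k$. The first implies $\limsup N_k\le\eps$ almost surely, for each $\eps$. The second gives the last claim, by the Markov inequality and the Borel--Cantelli lemma.
\end{proof}

\section{Proving Convergence}
\label{sec:conv}

\subsection{The General Criterion}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
By Lemma~\ref{lem:open}, we can choose $R$ so that \eqref{eq:taylor} holds and the system is regular on $K=\Ball$. By (G2) with $l=m$ and by (G1), we have $\rho_t\sup_K\nrm{g_t}=O(\delta_t+\rho_t\kappa_t)=O(\delta_t)$. So Proposition~\ref{prop:reduce} gives \eqref{eq:model}.

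Let $|\theta_0-\theta^*|\le R/4$, and take $\eps$ from Lemma~\ref{lem:contract}. We have
\[
Z_\eps\le\sum_k(D_k-\eps/2)_++\sum_k(N_k-\eps/2)_+ .
\]
By (G3), the first sum is a finite constant. For the exact algorithm, $\be Z_\eps\le\eps$ thus holds for all small $\be$. For an imperfect algorithm, Lemma~\ref{lem:noise} gives $\Pb(\be Z_\eps>\eps)\le Ce^{-\eps/\be}$. In both cases $f_k\to0$ almost surely. Lemma~\ref{lem:contract} with $k_0=0$ ends the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:basin}]
Take $K$ as in Lemma~\ref{lem:flow}. By \eqref{eq:unif} with $l=m$, we have $\rho_t\sup_K\nrm{g_t}=O(\delta_t+\rho_t)=O(\delta_t)$. So Proposition~\ref{prop:reduce} applies on $K$. As above, for small $\be$, the two conditions $\be Z_\eps\le\eps$ and $\be Z_{\eps'}\le\eps'$ hold in the exact case. They hold with probability at least $1-Ce^{-c/\be}$ in the imperfect case. Apply Lemma~\ref{lem:flow}, then Lemma~\ref{lem:contract}. The last assertion of the theorem is checked in the next subsection.
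\end{proof}

\subsection{On Non-Increasing Schedules}

Here $w_t=t^\gamma$, so that $V_k=\sum_{I_k}\rho_t^2t^{2\gamma}$.

\begin{lemma}[Meaning of condition \eqref{eq:B}]\label{lem:B}
Let $(\rho_t)$ be non-increasing with $\sum\rho_t=\infty$. Then \eqref{eq:B} implies $t^{2\gamma}\rho_t\to0$. For $\gamma<1/2$, it is equivalent to $t^{2\gamma}\rho_t\log t\to0$.
\end{lemma}

\begin{proof}
Condition \eqref{eq:B} implies $V_k\to0$. By the Cauchy--Schwarz inequality, $1\le V_k\sum_{I_k}t^{-2\gamma}$, so that $\gamma\le1/2$. Suppose $T^{2\gamma}\rho_T\ge c$. Then the interval $(T/2,T]$ has $\rho$-mass at least $c/2$. It either contains a block or meets at most two. So it shares a mass at least $\min(1,c/4)$ with some block, for which $V_k\ge(c/2)\min(1,c/4)$. This can happen for finitely many $T$ only.

If $t^{2\gamma}\rho_t\log t\to0$, then $V_k=o(1/\log k)$ because $n_k\ge k$, and \eqref{eq:B} follows.

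Conversely, let $\gamma<1/2$, and suppose $T^{2\gamma}\rho_T\log T\ge c$ for arbitrarily large $T$. For such $T$ large enough, $(T/2,T]$ contains at least $T^{1/2-\gamma}$ blocks. Each has $V_k\ge c/(2\log T)$. Together they contribute at least $T^{1/2-\gamma-2\eps/c}$ to the series in \eqref{eq:B}, which therefore diverges for small $\eps$.
\end{proof}

The description of \eqref{eq:A} and \eqref{eq:B} for $\rho_t\asymp t^{-b}$ follows at once.

\begin{proof}[Proof of Theorem~\ref{thm:main}: sufficiency and upper bounds]
Let $(Y_t)$ have partial sums $O(T^a)$. Two summations by parts and the inequality $t^a-(t-1)^a\le t^{a-1}$ give
\begin{equation}\label{eq:abel2}
\begin{aligned}
\Big\lVert\sum_{t=l}^m\rho_tY_t\Big\rVert&\le C\Big(\rho_ll^a+\rho_mm^a+\sum_{t=l}^{m-1}(\rho_t-\rho_{t+1})t^a\Big)\\
&\le C\Big(2\rho_ll^a+\sum_{t=l+1}^m\rho_tt^{a-1}\Big).
\end{aligned}
\end{equation}
Assume \eqref{eq:A}, and let $l\le m$ lie in the same block. If $\gamma>0$, the last sum is $o(\sum_{t>l}t^{-1-\gamma})=o(l^{-\gamma})$. If $\gamma=0$, it is at most $2l^{a-1}=o(1)$. So the last bracket is $o(l^{-\gamma})$, uniformly in $m$. So is $\rho_l$. Under \eqref{eq:B}, so is $\rho_ll^\gamma$, by Lemma~\ref{lem:B}.

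All these quantities are therefore dominated by $\delta_l=l^{-\gamma}\beta_l$, for a slow $\beta_l\to0$ depending only on the schedule and the exponents. Take $\kappa_t=1$. Then $D_k\le3\beta_{n_k+1}$, so Assumption~\ref{hyp:G} holds and Theorem~\ref{thm:general} applies. In the last assertion of Theorem~\ref{thm:basin}, the bound \eqref{eq:abel2} gives \eqref{eq:unif} with the same $\delta$.

Now let $\rho_t\asymp t^{-b}$, with $b<1$ in the admissible range. Then $t\asymp n_k\asymp k^{1/(1-b)}$ for $t\in I_k$ and $k\ge1$. The bound \eqref{eq:abel2} is $O(l^{a-b})$. In the exact case we can take $\delta_t=t^{a-b}$, and then $f_k=O(n_k^{a+\gamma-b})$. In the imperfect case we take $\delta_t=t^{\max(a,\gamma)-b}$. Since $V_k\asymp n_k^{2\gamma-b}$, Lemma~\ref{lem:noise} gives
\[
f_k=O\big(n_k^{a+\gamma-b}+n_k^{\gamma-b/2}\sqrt{\log n_k}\big).
\]
These bounds are powers of $k$, up to a logarithm. They are thus preserved by convolution with $(1-\lambda\be)^k$, and \eqref{eq:rec} gives the stated speeds.
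\end{proof}

\section{Proving That the Conditions Are Necessary}
\label{sec:nec}

In this section $\Theta=\R$, $\mathcal S_t=\R^2$, $\theta^*=0$ and $s_0^*=0$. The updates are plain, $(\rho_t)$ is non-increasing, and $\be\le1/2$.

\subsection{A Drift Created by the Data}

Consider the system
\[
\T_t((x,y),\theta)=(\theta,x),\qquad\Ls_t(x,y)=\frac{x^2}2-\frac1{\rho_t}\Big(\alpha_tx+\beta_t\frac{x^2}2+\zeta_t\frac{x^2-y^2}2\Big),
\]
with coefficients $\alpha_t,\beta_t,\zeta_t$ that vanish at $t=1$. Condition (R1) holds with $h=2$. For $t\ge2$ we have $\bs_t(\theta)=(\theta,\theta)$. Hence, for all $t$,
\[
g_t(\theta)=\theta-(\alpha_t+\beta_t\theta)/\rho_t .
\]
The coefficient $\zeta_t$ is invisible in open loop. RTRL, however, has $s_t=(\theta_{t-1},\theta_{t-2})$ and $\tJ_t=(1,1)$ for $t\ge2$, so that
\begin{equation}\label{eq:counter}
\theta_t=\theta_{t-1}+\be\big(\alpha_t+\beta_t\theta_{t-1}+\zeta_t(\theta_{t-1}-\theta_{t-2})\big)-\eta_t\theta_{t-1}.
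\end{equation}

\begin{proposition}[Lower bound for RTRL]\label{prop:drift}
Let $\mathcal T$ be an infinite set of powers of two on which $\rho_{T/2}/\rho_T$ is bounded. The coefficients can be chosen, independently of $\be$, so that the system belongs to $\Cl$ and the following holds. For every initialization and all large $T\in\mathcal T$,
\[
\max_{T/2\le t\le T}|\theta_t|\ge c\,\be^2\mu_T,\qquad\mu_T:=\min\big(1,\ \rho_TT^{a+\gamma},\ \rho_T^2T^{1+a+\gamma}\big).
\]
\end{proposition}

\begin{proof}
The coefficients vanish outside the disjoint intervals $(T/2,T]$, for $T\in\mathcal T$ large. Fix such a $T$. Write $p=\rho_T$, $u=\min(1,pT^a)$ and $Y=\max_{T/2\le t\le T}|\theta_t|$.

On $(T/2,T]$, the coefficients chosen below are bounded by $pT^\gamma$, and the partial sums of $\alpha_t$ and of $\beta_t$ lie in $[0,u]$. The first property gives (R3). Since $1/\rho_t$ is non-decreasing and at most $1/p$, the second shows by summation by parts that the partial sums of $\alpha_t/\rho_t$ and $\beta_t/\rho_t$ over this interval are bounded by $2T^a$. Adding these bounds over powers of two gives \eqref{eq:ergodic} with $\Lambda=1$, because $a>0$. The Hessians do not depend on $\theta$. So the system belongs to $\Cl$.

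On the same interval, the last term of \eqref{eq:counter} is $O(pY)$.

\emph{Case $\gamma\le a$: translations and dilations do not commute.} Set $\zeta_t=0$ and $L=\lceil u/(pT^\gamma)\rceil\le2T^{a-\gamma}$. A cycle consists of four phases of $L$ steps each, in which $(\alpha_t,\beta_t)$ equals successively
\[
(u/L,0),\qquad(0,u/L),\qquad(-u/L,0),\qquad(0,-u/L).
\]
We run $\nu=\lfloor T/(8L)\rfloor\ge cT^{1-a+\gamma}$ consecutive cycles, and set the remaining coefficients to zero.

Let $z=\be u\le1/2$ and $d_\pm=(1\pm z/L)^L$. Without the last term of \eqref{eq:counter}, a cycle maps $\theta$ to
\[
d_-\big(d_+(\theta+z)-z\big)=d_+d_-\theta+z\,d_-(d_+-1).
\]
We have $1-z^2\le d_+d_-\le1$, $1/2\le d_-\le1$ and $1+z\le d_+\le2$. Each omitted term is multiplied by at most $2$ before the cycle ends. So each cycle increases $\theta$ by at least $z^2/2-z^2Y-CpLY$. The total increase is at most $2Y$, whence
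\[
Y\ge c\,\be^2\min\big(1,\ \nu u^2,\ u^2/(pL)\big).
\]
If $u=pT^a$, this is at least $c\be^2\mu_T$, by the bounds on $L$ and $\nu$. If $u=1$, then $pL\le T^{-\gamma}+p\le2$, and $Y\ge c\be^2$.

\emph{Case $\gamma>a$: the state is stale.} Set $\beta_t=0$ and $u'=\min(1,pT^\gamma)$. A cycle has two steps, with $(\alpha_t,\zeta_t)=(u,0)$ and then $(-u,u')$. The first step moves $\theta$ by $\be u+O(pY)$. The second moves it by $-\be u+\be^2uu'+O(pY)$. Over $T/4$ cycles we get $2Y\ge(T/4)(\be^2uu'-CpY)$, whence
\[
Y\ge c\,\be^2uu'\min(T,1/p).
\]
If $u'<1$, then $uu'=p^2T^{a+\gamma}$, and the claim follows. If $u'=1$, then $1/p\le T$ and $u\ge p$, so $Y\ge c\be^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}: necessity of \eqref{eq:A}, and the term $t^{a+\gamma-b}$]
If $\sum\rho_t<\infty$, take all coefficients equal to zero. Then $\theta_t=\theta_0\prod_{j\le t}(1-\eta_j)$, which does not tend to $0$ unless $\theta_0=0$.

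Suppose $\sum\rho_t=\infty$ and $t^{a+\gamma}\rho_t\not\to0$. We claim that $\mu_T\ge c$ for infinitely many $T$. If $a+\gamma\le1$, this follows from $\rho_T^2T^{1+a+\gamma}\ge(\rho_TT^{a+\gamma})^2$. If $a+\gamma>1$, then $\rho_T\ge T^{-(1+a+\gamma)/2}$ infinitely often, because the right-hand side is summable. For such $T$ we have $\mu_T=1$.

Round each of these $T$ down to a power of two, which divides $\mu_T$ by at most $8$. Then replace $T$ with $T/2$ as long as $T\ge2$ and $\rho_{T/2}>8\rho_T$. This decreases neither $\mu_T$ nor $\rho_TT^3$. Initially $\rho_TT^3\ge\mu_TT$, so the final value $T'$ satisfies $T'^3\ge cT$. We thus obtain an infinite set $\mathcal T$ as in Proposition~\ref{prop:drift}, with $\inf_{\mathcal T}\mu_T>0$. For the corresponding system, $\theta_t\not\to0$.

If $\rho_t\asymp t^{-b}$ with $a+\gamma<b<1$, take for $\mathcal T$ all large powers of two. Then $\mu_T\asymp T^{a+\gamma-b}$, so this speed is attained along a subsequence.

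Ordinary RTRL is an imperfect algorithm with $E_t=0$. So these conclusions also hold for the class of imperfect algorithms.
\end{proof}

\subsection{Fluctuations Created by NoBackTrack and UORO}

Consider the system
\[
\T_t(s,\theta)=(\theta,4\theta),\qquad\Ls_t(x,y)=x^2/2+t^\gamma(4x-y).
\]
Here $g_t(\theta)=\theta$, so the system belongs to $\Cl$. Let $\chi_t$ be the product of the two signs drawn at time $t$. The $\chi_t$ are independent uniform signs. The formulas of Section~\ref{sec:uoro} give $\tJ_t=(1+2\chi_t,4+2\chi_t)$ for NoBackTrack, and $\tJ_t=(1+4\chi_t,4+\chi_t)$ for UORO. Therefore
\begin{equation}\label{eq:noisy}
\theta_t=\theta_{t-1}-\eta_t(1+c_1\chi_t)\theta_{t-1}-c_2\,\eta_tt^\gamma\chi_t,
\end{equation}
with $(c_1,c_2)=(2,6)$ or $(4,15)$. We assume $\sum\rho_t=\infty$, and keep $V_k=\sum_{I_k}\rho_t^2t^{2\gamma}$.

\begin{lemma}[Lower bound for the approximations]\label{lem:fluct}
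Let $j_k\ge1$ be integers, defined for $k$ in a set $\mathcal K$. Suppose $\max_{I_k}\rho_t^2t^{2\gamma}\le V_k/(2j_k)$ for large $k\in\mathcal K$, and $\sum_{\mathcal K}16^{-j_k}=\infty$. Then almost surely, for infinitely many $k\in\mathcal K$,
\[
\max_{n_k\le t\le n_{k+1}}|\theta_t|\ge\frac\be2\sqrt{j_kV_k/8}.
\]
\end{lemma}

\begin{proof}
Starting from the left end of $I_k$, we can cut out $j_k$ consecutive intervals, on each of which $\sum\rho_t^2t^{2\gamma}$ lies between $V_k/(2j_k)$ and $V_k/j_k$.

A weighted sum of independent signs with variance $v$ has fourth moment at most $3v^2$. By the Paley--Zygmund inequality and symmetry, it is at least $\sqrt v/2$ with probability at least $3/32>1/16$. So, with probability at least $16^{-j_k}$, there is an $m\in I_k$ such that
\[
\sum_{t=n_k+1}^m\rho_tt^\gamma\chi_t\ge\sqrt{j_kV_k/8}.
\]
These events are independent, so infinitely many of them occur. Summing \eqref{eq:noisy} shows that $6\be$ times the left-hand side is at most $12\max_{n_k\le t\le n_{k+1}}|\theta_t|$.
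\end{proof}

\begin{proof}[End of proof of Theorem~\ref{thm:main}]
Suppose \eqref{eq:A} holds and $\sum e^{-\eps/V_k}=\infty$ for some $\eps>0$. Let $\mathcal K$ be the set of $k\ge2$ with $V_k\ge\eps/(2\log k)$. The series still diverges over $\mathcal K$, since the other terms with $k\ge2$ are at most $k^{-2}$.

Take $j_k=\lceil\eps/(3V_k)\rceil$. Then $16^{-j_k}\ge e^{-\eps/V_k}/16$, and $V_k/j_k\ge c/\log^2k$ on $\mathcal K$. On the other hand, \eqref{eq:A} gives $\max_{I_k}\rho_t^2t^{2\gamma}=O(k^{-2a})$. So Lemma~\ref{lem:fluct} applies. Since $j_kV_k\ge\eps/3$, almost surely $\theta_t\not\to0$. Thus \eqref{eq:B} is necessary.

Finally, let $\rho_t\asymp t^{-b}$ with $2\gamma<b<1$. Then $V_k\asymp n_k^{2\gamma-b}$ and $\max_{I_k}\rho_t^2t^{2\gamma}\asymp n_k^{-b}V_k$. Lemma~\ref{lem:fluct} applies with $j_k=\lfloor\log_{16}k\rfloor$, for $k\ge16$. Almost surely,
\[
\limsup_{t\to\infty}\frac{|\theta_t|}{t^{\gamma-b/2}\sqrt{\log t}}>0 .
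\]
So the second term in the speed of convergence is attained as well.
\end{proof}

\appendix

\section{Weighted Sums of Independent Variables}

The following is a weighted form of the law of large numbers for delayed sums \cite{Chow}. We include a proof for completeness.

\begin{lemma}\label{lem:delayed}
Let $\rho_t=t^{-b}$ with $0<b\le1$. Let $Y_t$ be independent centered random vectors in a finite-dimensional space. Suppose $\nrm{Y_t}\le Cw_t$, where the $w_t\ge1$ are identically distributed and $\E w_1^{1/b}<\infty$. Then $(Y_t)$ is almost surely negligible.
\end{lemma}

\begin{proof}
We may assume that $Y_t$ is real. Fix $\eps>0$, and let $Y_t'=Y_t\mathbf 1_{\rho_t|Y_t|\le\eps}$. By the moment condition, $Y_t'=Y_t$ for large $t$ almost surely, and $\E Y_t'\to0$. So it is enough to study $\rho_t(Y_t'-\E Y_t')$, which is bounded by $2\eps$.

If $b=1$, the variances sum to at most $\sum_t\E\min(\eps,Cw_1/t)^2<\infty$. The series then converges almost surely, which gives the claim.

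If $b<1$, let $p=\min(2,1/b)$ and $\beta=b(p-1)>0$. The total variance over $I_k$ is $v_k\le C_\eps\sum_{I_k}\rho_t^p\le C_\eps k^{-\beta}$. By the maximal form of Bennett's inequality \cite{Fre}, some partial sum over $I_k$ exceeds $x$ in absolute value with probability at most $2\big(ev_k/(2\eps x)\big)^{x/(2\eps)}$. For $x=4\eps/\beta$ this is $O(k^{-2})$. Apply the Borel--Cantelli lemma, and let $\eps\to0$ along a sequence.
\end{proof}

\end{document}
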